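\documentclass{amsart}

\usepackage{amssymb, amsmath}

\newcommand{\la}{\lambda}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sp}{Sp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\numberwithin{equation}{section}

\begin{document}

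\title[Weyl modules and chains in the Bruhat order]{On homomorphisms between Weyl modules and chains in the Bruhat order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a simply connected semisimple group in characteristic $p>0$ and let $\la,\mu$ be dominant weights. We show that the dimension of the space of homomorphisms $\Delta(\la)\to\Delta(\mu)$ of Weyl modules factors at every generic $p$-adic digit of $\mu+\rho$, and that these digits attach to each homomorphism a decreasing chain in the Bruhat order of the Weyl group. For an infinite family of weights $\mu$ with small digits we determine all homomorphisms into $\Delta(\mu)$. In type $A$ this family is present for every rank and every $p$. Also, for every $G$ and $p$ we prove that the total number of independent homomorphisms into $\Delta(\mu)$ is $O((\log|\mu|)^N)$, where $N$ is the number of positive roots, and that this exponent is sharp.
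\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a reductive group, for example $GL_n(K)$, over an algebraically closed field $K$ of characteristic $p>0$. A basic question about the Weyl modules of $G$ is to determine the spaces $\Hom_G(\Delta(\la),\Delta(\mu))$, or equivalently the maximal vectors of $\Delta(\mu)$.

The answer is known for $SL_2$, see Cox and Erdmann \cite{CE}, and for $SL_3$, by work of Cox and Parker \cite{CoP} when $p>2$ and recent work of Maliakas and Stergiopoulou \cite{MS2} when $p=2$. In higher rank, nonzero maps were constructed by Carter and Lusztig \cite{CL}, Carter and Payne \cite{CP} and Franklin \cite{Fr} when $\la$ and $\mu$ differ by one reflection, and by Andersen \cite{An} and Koppinen \cite{Ko} when they are suitably close. Dodge \cite{Do} and Lyle \cite{Ly} showed that the dimension can be arbitrarily large. In the introduction of \cite{CoP} it is pointed out that one expects a hierarchy of homomorphisms corresponding to the powers of $p$, and that distant weights which are not related by a reflection are essentially not understood.

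In \cite{MS}, Maliakas and Stergiopoulou found arithmetic conditions which give a nonzero map into $\Delta(\mu)$ when $\mu$ is a partition with two parts. A generalization appears in \cite{EMS}. Our starting point is that the conditions of \cite{MS} describe exactly the homomorphisms supported on one particular Schubert variety, see Remark \ref{rem:MS}. In the present paper we use all Schubert varieties to describe the expected hierarchy, for groups of arbitrary type and rank.

Write $\mu+\rho=\nu_0+p\nu_1+\cdots+p^m\nu_m$ with restricted digits $\nu_k$. The main result, Theorem \ref{main}, is an analogue for homomorphisms of Steinberg's tensor product theorem. If some digit $\nu_r$ is generic, then $\dim\Hom_G(\Delta(\la),\Delta(\mu))$ is a product of two numbers, one involving $\nu_0,\dots,\nu_r$ and the other involving $\nu_r,\dots,\nu_m$. The two are linked by an element of the finite Weyl group, and these elements decrease in the Bruhat order from one generic digit to the next. When all digits are generic, this reduces the problem to weights with at most three digits. It also gives an explicit list of one dimensional spaces which account for all but a proportion $O(1/m)$ of the homomorphisms into $\Delta(\mu)$ (Corollary \ref{chains} and Theorem \ref{count}). The proportion of digits that are not generic is $O(1/p)$.

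Two further results need no assumption on $p$. In Theorem \ref{small} we assume that $\nu_0,\dots,\nu_{m-1}$ are small, in the sense that $\langle\nu_k,\alpha^\vee\rangle<p$ for all roots $\alpha$, and that $\Delta(\nu_m-\rho)$ is irreducible. Then all homomorphism spaces into $\Delta(\mu)$ have dimension at most 1, and the nonzero ones are given by
\[
\la+\rho=w_0\nu_0+p\,w_1\nu_1+\cdots+p^mw_m\nu_m,\qquad w_0\ge w_1\ge\cdots\ge w_m=1.
\]
In Theorem \ref{count} we find the largest order of growth of the total number of homomorphisms into $\Delta(\mu)$, over all dominant $\mu$. For $p>2$ the results apply to Specht modules as well, see Remark \ref{rem:specht}.

The main tools are the isomorphism of Andersen and Haboush, Jantzen's translation principle and the Frobenius splitting of Schubert varieties due to Mehta and Ramanathan. The idea of working outwards from a Steinberg weight is used for $SL_3$ in \cite{CoP}.

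Section 2 fixes notation and collects known facts. The results are stated in Section 3. In Section 4 we compute coinvariants on Schubert varieties and prove Theorem \ref{small}. The main theorem is proved in Section 5, and in Section 6 we count homomorphisms.

\section{Preliminaries}

\subsection{Notation}
Throughout, $K$ is an algebraically closed field of characteristic $p>0$ and $G\neq1$ is a simply connected semisimple group over $K$. We follow the conventions of \cite{Jan}. Thus $T$ is a maximal torus, $B=TU$ is the Borel subgroup of the negative roots, $\Phi\supset\Phi^+$ are the roots and the positive roots, and $X\supset X^+$ are the weights and the dominant weights. We put $N=|\Phi^+|$ and write $\rho$ for the half sum of the positive roots. The Weyl group $W$ has length function $\ell$ and Bruhat order $\le$. A weight also denotes the corresponding one dimensional $B$-module. The symbol $\equiv$ between weights means congruence modulo $pX$.

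The letter $q$ stands for $p^r$, where $r\ge1$. We write $X_r$ for the set of $q$-restricted dominant weights, $G_r,B_r,U_r$ for the Frobenius kernels and $M^{[r]}$ for the Frobenius twist of a module. For $f\in\ZZ[X]$, let $f^{(q)}$ be the result of substituting $e^{q\la}$ for each $e^\la$. Inequalities in $\ZZ[X]$ are meant coefficientwise.

We use the $W$-invariant norm
\[|\la|=\max_{\alpha\in\Phi}|\langle\la,\alpha^\vee\rangle|\]
and we put $h=|\rho|+1\ge2$. Elements of $X_r$ have norm less than $qh$, the weights of $\Delta(\nu)$ have norm at most $|\nu|$, and roots have norm at most 3. A nonzero element of $\ZZ\Phi$ has norm at least 2, since no minuscule weight lies in the root lattice.

\subsection{Coinvariants}\label{sec:coinv}
For a $B$-module $M$, let $M_U$ and $M_{U_r}$ be the largest quotients on which $U$, respectively $U_r$, acts trivially. These are right exact functors to $B$-modules, and
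\[(M_{U_r})_U=M_U,\qquad (M\otimes E^{[r]})_{U_r}=M_{U_r}\otimes E^{[r]},\qquad (E^{[r]})_U=(E_U)^{[r]}.\]
Suppose $U_r$ acts trivially on $M$. Collecting the weights in each class modulo $q\ZZ\Phi$ decomposes $M$ as a $B$-module. If all weights of $M$ lie in $\chi+qX$, then $M=\chi\otimes E^{[r]}$ for a $B$-module $E$.

Let $\cB=G/B$, with structure sheaf $\cO$ and line bundles $\cL(\mu)$, and let $\nabla(\mu)=H^0(\cB,\cL(\mu))$. By Kempf's theorem, $\cL(\mu)$ has no higher cohomology if $\mu\in X^+$. Contravariant duality and Frobenius reciprocity give
\[\Hom_G(\Delta(\la),\Delta(\mu))\cong\Hom_G(\nabla(\mu),\nabla(\la))\cong\Hom_B(\nabla(\mu),\la),\]
and the last space is zero if $\la\notin X^+$. Hence all homomorphisms into $\Delta(\mu)$ are recorded by
\begin{equation}\label{theta}
\Theta(\mu):=\sum_{\la\in X^+}\dim\Hom_G(\Delta(\la),\Delta(\mu))\,e^{\la+\rho}=e^\rho\ch\nabla(\mu)_U.
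\end{equation}

We identify $\cO^{[r]}$, $\cL(\kappa)^{[r]}$ and $\nabla(\kappa)^{[r]}$ with the $q$-th powers of sections. The ringed space $(\cB,\cO^{[r]})$ is $G/G_rB$. It is a copy of $\cB$ on which $G$ acts through the Frobenius map, and $\cF^{[r]}$ denotes the copy of a sheaf $\cF$.

Let $\cG$ be a $B$-equivariant coherent sheaf on a $B$-stable subvariety of $\cB$. Then $U_r$ acts $\cO^{[r]}$-linearly on its local sections, so we have a coherent $\cO^{[r]}$-module of coinvariants $\cG_{U_r}$. This construction is local and right exact, and it decomposes according to classes of weights modulo $qX$. For $y\in W$, we denote by $\cG\langle y\rangle$ the fibre of $\cG$ at $yB$ \emph{as an $\cO^{[1]}$-module}. It is a finite dimensional $B_1T$-module, and $\cG\langle y\rangle_{U_1}$ is the fibre of $\cG_{U_1}$ at $yB$.

\subsection{Frobenius kernels}\label{sec:frob}
We recall some facts from \cite{Jan}, II.3.18, II.3.19 and Chapter II.9. The Steinberg module $\St=\nabla((q-1)\rho)$ is free of rank one over the distribution algebra of $U_r$, generated by a highest weight vector $\sigma$. So for a $B$-module $D$, the map $v\mapsto\sigma\otimes v$ induces an isomorphism of $T$-modules
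\begin{equation}\label{free}
(q-1)\rho\otimes D\cong(\St\otimes D)_{U_r}.
\end{equation}
By the theorem of Andersen and Haboush, multiplication gives isomorphisms
\begin{equation}\label{AH}
\St\otimes\,\cO^{[r]}\cong\cL((q-1)\rho),\qquad \St\otimes\nabla(\kappa)^{[r]}\cong\nabla((q-1)\rho+q\kappa).
\end{equation}

The functor $I=\ind_B^{G_1B}$ is exact and satisfies the tensor identity. The module $I(\la)$ has highest weight $\la$, with multiplicity 1. If $H$ is $B$ or $B_1T$, then
\begin{equation}\label{recip}
\Hom_H(Z,M)\cong\Hom_{G_1H}(Z,I(M))
\end{equation}
for every $G_1H$-module $Z$ and $B$-module $M$. The $G_1T$-module $\cL(\mu)\langle y\rangle$ is the conjugate of $I(\mu)$ by $y$.

Put $[\mu]=W(\mu+\rho)-\rho+pX$. By the linkage principle, every $G_1T$-module or $G_1B$-module $Z$ is functorially the direct sum of submodules $\pr_\mu Z$, one for each class $[\mu]$, whose composition factors have highest weights in $[\mu]$. The modules $\nabla(\mu)$, $I(\mu)$ and $\cL(\mu)\langle y\rangle$ belong to the class $[\mu]$. By \eqref{recip}, the weights of their $U_1$-coinvariants lie in $[\mu]$. It follows that only weights in $[\mu]$ occur in $\cL(\mu)_{U_1}$. The linkage principle for $G$ and $G_1T$ gives more precisely that
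\begin{equation}\label{link}
\text{the weights of $\nabla(\mu)_{U_1}$ lie in } W(\mu+\rho)-\rho+p\ZZ\Phi.
\end{equation}

\subsection{Schubert varieties}\label{sec:schubert}
Let $C_w=BwB/B$ and let $Y_w$ be its closure. For any $\xi\in X$, the restriction $\cL(\xi)|_{C_w}$ has a nowhere vanishing $U$-invariant section of weight $w\xi$. If $Y$ is a union of Schubert varieties, possibly empty, let $J_Y(\mu)\subset\nabla(\mu)$ consist of the sections that vanish on $Y$, and let $\nabla_Y(\mu)=\nabla(\mu)/J_Y(\mu)$.

For $\nu\in X^+$ and $\eta\in W\nu$, choose a nonzero vector $v_\eta\in\nabla(\nu)$ of weight $\eta$. Let $Z_\eta=Y_w$, where $w$ is the longest element such that $w\nu=\eta$. On the cells $C_y$ with $y\nu=\eta$, the section $v_\eta$ is $U$-invariant and nowhere zero. It vanishes on the other cells of $Z_\eta$. We need the following consequences of Frobenius splitting.

\begin{lemma}[\cite{BK}]\label{split}
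Let $\nu,\kappa\in X^+$ and $\eta\in W\nu$, and let $Y,Z$ be unions of Schubert varieties.
\begin{enumerate}
\item The multiplication $\nabla(\nu)\otimes\nabla(\kappa)\to\nabla(\nu+\kappa)$ is onto.
\item If $\kappa$ is strictly dominant, then $J_{Y\cap Z}(\kappa)=J_Y(\kappa)+J_Z(\kappa)$.
\item If $\kappa$ is strictly dominant, then $J_{Z_\eta}(\nu+\kappa)=J_{Z_\eta}(\nu)\,\nabla(\kappa)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is in \cite{BK}, Theorem 3.1.2. Suppose two closed subsets of a projective variety are compatible with one Frobenius splitting. Then their intersection is reduced, and sections of an ample line bundle extend from their union (\cite{BK}, Proposition 1.2.1 and Theorem 1.2.8). Hence a section vanishing on the intersection is the sum of a section vanishing on the first and one vanishing on the second. This gives (2), by \cite{BK}, Theorem 2.2.5.

For (3), let $\pi:\cB\to G/P$ be the projection such that $\cL(\nu)$ descends to an ample bundle on $G/P$. Then $Z_\eta=\pi^{-1}\pi(Z_\eta)$. The variety $G/P\times\cB$ is split compatibly with $\pi(Z_\eta)\times\cB$ and the graph of $\pi$ (\cite{BK}, Theorem 2.3.10 and Lemma 1.1.8). Lift an element of $J_{Z_\eta}(\nu+\kappa)$ to $\nabla(\nu)\otimes\nabla(\kappa)$. The lift vanishes on the intersection of these two subvarieties. After subtracting a section that vanishes on the graph, we obtain a lift in $J_{Z_\eta}(\nu)\otimes\nabla(\kappa)$.
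\end{proof}

\section{Main results}

Let $c\ge0$. We call a weight $\nu$ \emph{$c$-generic} if
\begin{equation}\label{gen}
w\nu+\eta\equiv w'\nu+\eta',\quad |\eta-\eta'|\le c\qquad\Longrightarrow\qquad w=w',\quad\eta=\eta'
\end{equation}
for all $w,w'\in W$ and $\eta,\eta'\in X$. We call $\nu$ \emph{generic} if it is $24h^2$-generic. These conditions depend only on $\nu$ modulo $pX$. If $\nu$ is $c$-generic, then $|\langle\nu,\alpha^\vee\rangle|>c/3$ for every root $\alpha$, and $\nu+\kappa$ is $(c-2|\kappa|)$-generic whenever $2|\kappa|\le c$.

Suppose $\mu+\rho$ is $c$-generic for some $c$. A weight $\la\in[\mu]$ then satisfies $\la+\rho\equiv w(\mu+\rho)$ for a unique $w\in W$, which we call the \emph{type} of $\la$ relative to $\mu$. If $\mu$ is dominant, let $\Theta_w(\mu)$ be the part of \eqref{theta} that comes from the weights $\la$ of type $w$. Thus $\Theta(\mu)=\sum_w\Theta_w(\mu)$.

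\begin{theorem}\label{main}
Let $q=p^r$, let $\xi\in X_r$ and let $\nu$ be a generic weight. There are elements $M_y\in\ZZ[X]$, $y\in W$, which depend only on $q$, $\xi$ and the class of $\nu$ modulo $pX$, such that
\[e^{y\xi}\le M_y\le\ch\Delta(\xi)\]
and the following hold.
\begin{enumerate}
\item Let $\mu'\in X^+$ satisfy $\mu'+\rho\equiv\nu$, and define $\mu$ by $\mu+\rho=\xi+q(\mu'+\rho)$. Then
\[\Theta(\mu)=\sum_{y\in W}M_y\,\Theta_y(\mu')^{(q)}.\]
More precisely, $\Hom_G(\Delta(\la),\Delta(\mu))=0$ unless $\la+\rho=\zeta+q(\la'+\rho)$, where $\zeta$ is a weight of $\Delta(\xi)$ and $\la'\in X^+\cap[\mu']$. Such an expression is unique. If $y$ is the type of $\la'$ and $a$ is the coefficient of $e^\zeta$ in $M_y$, then
\[\dim\Hom_G(\Delta(\la),\Delta(\mu))=a\cdot\dim\Hom_G(\Delta(\la'),\Delta(\mu')).\]
\item Suppose $\xi$ is also generic. Let $M_{w,y}$ be the part of $M_y$ whose exponents are congruent to $w\xi$. Then $M_y=\sum_wM_{w,y}$ and
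\[M_{w,y}\ne0\iff y\le w,\qquad\qquad M_{w,w}=e^{w\xi}.\]
\item Suppose $\xi$ is generic and $q=p$. Let $w=ys_\beta$, where $\beta\in\Phi^+$ and $\ell(w)=\ell(y)+1$. Then $M_{w,y}=e^{y(\xi-d\beta)}$, where $d$ is the remainder of $\langle\xi,\beta^\vee\rangle$ on division by $p$.
\end{enumerate}
\end{theorem}

When $q=p$, we write $M_{w,y}(\xi,\nu)$ for $M_{w,y}$. The elements $w_0,w_1,\dots$ below are arbitrary members of $W$.

\begin{cor}\label{chains}
Let $\mu+\rho=\sum_{k=0}^mp^k\nu_k$, where all $\nu_k\in X_1$ are generic. Then
\[\Theta(\mu)=\sum_{w_0\ge\cdots\ge w_m}\Theta_{w_m}(\nu_m-\rho)^{(p^m)}\prod_{k=0}^{m-1}M_{w_k,w_{k+1}}(\nu_k,\nu_{k+1})^{(p^k)}.\]
Each exponent on the left comes from a unique chain and a unique exponent in each factor. Every chain with $w_m=1$ contributes.

Suppose $w_m=1$ and, for each $k<m$, either $w_k=w_{k+1}$ or $w_k=w_{k+1}s_{\beta_k}$ with $\beta_k\in\Phi^+$ and $\ell(w_k)=\ell(w_{k+1})+1$. Put $\delta_k=0$ in the first case. In the second case put $\delta_k=d_k\beta_k$, where $d_k$ is the remainder of $\langle\nu_k,\beta_k^\vee\rangle$ modulo $p$. Then the chain contributes the single weight
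\begin{equation}\label{explicit}
\la+\rho=\sum_{k=0}^{m-1}p^kw_{k+1}(\nu_k-\delta_k)+p^m\nu_m,
\end{equation}
and $\dim\Hom_G(\Delta(\la),\Delta(\mu))=1$.
\end{cor}

In the next result $p$ is arbitrary and the digits may be singular.

\begin{theorem}\label{small}
Let $q=p^r$ and let $\mu',\nu_0,\dots,\nu_{m-1}\in X^+$, where $|\nu_k|<q$ for all $k$. For $\eta_k\in W\nu_k$ define dominant weights $\mu$ and $\la$ by
\[\mu+\rho=\sum_{k=0}^{m-1}q^k\nu_k+q^m(\mu'+\rho),\qquad\la+\rho=\sum_{k=0}^{m-1}q^k\eta_k+q^m(\mu'+\rho).\]
Different sequences $(\eta_k)$ give different weights $\la$, and the following hold.
\begin{enumerate}
\item If there are $w_0\ge\cdots\ge w_{m-1}$ in $W$ with $\eta_k=w_k\nu_k$ for all $k$, then $\dim\Hom_G(\Delta(\la),\Delta(\mu))=1$. Otherwise this space is zero.
\item If $q=p$ and $\Delta(\mu')$ is irreducible, then no Weyl module other than those in \textup{(1)} has a nonzero homomorphism into $\Delta(\mu)$.
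\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:specht}
Let $\la,\mu$ be partitions of the same integer with at most $n$ parts. The homomorphisms between the corresponding Weyl modules are the same for $GL_n(K)$ and $SL_n(K)$. If $p>2$, the dimension of this space equals that of the space of homomorphisms $\Sp(\mu)\to\Sp(\la)$ of Specht modules, by \cite{CL}, Theorem 3.7. So our results hold for Specht modules labelled by partitions with at most $n$ parts. In this setting, for $q=p$, the condition $|\nu_k|<p$ says that the $k$-th digits of the numbers $\mu_i-\mu_{i+1}+1$, $1\le i<n$, can be added without a carry.
\end{remark}

\begin{remarks}
We comment on the scope of these statements.

(1) Generic weights exist only when $p$ is large compared with $h$. For a fixed root system and $p>24h^2$, the other classes lie in a bounded number of proper affine subspaces of $X/pX$, so their proportion is $O(1/p)$. Theorem \ref{main}(1) requires just one digit of $\mu+\rho$ to be generic.

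(2) The coefficient of $e^{y\xi}$ in $M_y$ is 1. So every homomorphism space of type $y$ into $\Delta(\mu')$ reappears for $\Delta(\mu)$, at $\la+\rho=y\xi+q(\la'+\rho)$. For $\xi=0$ this is the familiar effect of the functor $M\mapsto\St\otimes M^{[r]}$.

(3) We do not have a closed formula for $M_{w,y}(\xi,\nu)$ in general when $\ell(w)-\ell(y)\ge2$. However, it is determined by a single weight with three digits. Indeed, take $\nu\in X_1$ and $\mu'=\nu+(p-1)\rho$. By Lemma \ref{cell}, $\sigma v_{y\nu}$ has nonzero image, of type $y$, in $\nabla(\mu')_{U_1}$. Hence $\Theta_y(\mu')\neq0$ for all $y$, and the $M_y$ can be read off from $\Theta(\xi+p\nu+(p^2-1)\rho)$.

(4) The case $m=1$ of Theorem \ref{small}(1) concerns weights around one special point, and overlaps with the work on neighbouring weights in \cite{An} and \cite{Ko}. For general $m$, the condition on $(\eta_k)$ is the standardness condition of Lakshmibai and Seshadri \cite{LS}.
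\end{remarks}

\begin{remark}\label{rem:MS}
Let $G=SL_n(K)$ and $\mu=(\mu_1,\mu_2)$. Let $Y$ consist of the flags in $\mathbb{P}^{n-1}$ whose line passes through the $B$-fixed point. As a $U$-module, $\nabla_Y(\mu)$ is the span of the monomials $x_1^{\la_1-\mu_2}x_2^{\la_2}\cdots x_n^{\la_n}$ of degree $\mu_1$ with $\mu_2\le\la_1\le\mu_1$, and this monomial has weight $\la$. Applying the divided powers of the simple root vectors, we see that it survives in $\nabla_Y(\mu)_U$ if and only if $p$ divides
\[\tbinom{\la_1-\mu_2+t}{t}\ \ (1\le t\le\min\{\la_2,\mu_1-\la_1\}),\qquad\tbinom{\la_i+t}{t}\ \ (i\ge2,\ 1\le t\le\la_{i+1}).\]
These are the hypotheses of \cite{MS}, Theorem 3.1. For $n\ge4$ such weights $\mu$ lie on walls of the dominant chamber. They are covered by Theorem \ref{count}(1), but not by the two theorems above.
\end{remark}

\section{Coinvariants on Schubert varieties}

We begin with a single cell.

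\begin{lemma}\label{cell}
Let $\xi\in X$ and $y\in W$, and let $v$ be a nowhere vanishing $U$-invariant section of $\cL(\xi)|_{C_y}$. Then
\[\big(\cL(\xi+(q-1)\rho)|_{C_y}\big)_{U_r}\cong(y\xi+(q-1)\rho)\otimes\cO_{C_y}^{[r]},\]
and the class of $\sigma v$ is a free generator.
\end{lemma}

\begin{proof}
By \eqref{AH} and \eqref{free}, the class of $\sigma v$ generates the left hand side and is a $B$-eigenvector of the stated weight. Each fibre is the space of coinvariants of a nonzero finite dimensional module for the unipotent group scheme $U_r$, and so is nonzero. Since $C_y$ is reduced, a cyclic module with no zero fibre is free.
\end{proof}

For $\nu\in X^+$, $\eta\in W\nu$ and a union $Y$ of Schubert varieties, let $Y[\eta]$ be the union of those $Y_y\subset Y$ for which $y\nu=\eta$.

\begin{proposition}\label{step}
Let $\nu,\mu'\in X^+$, where $|\nu|<q$, and let $\mu=\nu+(q-1)\rho+q\mu'$. For $\eta\in W\nu$, the summand of $\nabla_Y(\mu)_{U_r}$ with weights in $\eta+(q-1)\rho+q\mu'+q\ZZ\Phi$ is isomorphic to the $B$-module
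\[(\eta+(q-1)\rho)\otimes\nabla_{Y[\eta]}(\mu')^{[r]}.\]
Different $\eta$ give different classes modulo $q\ZZ\Phi$. If $q=p$, there are no other summands.
\end{proposition}

\begin{proof}
Two weights of $\nabla(\nu)$ differ by an element of norm less than $2q$. So they are congruent modulo $q\ZZ\Phi$ only if they are equal. The last assertion follows from \eqref{link}, since $w(\mu'+\rho)\in\mu'+\rho+\ZZ\Phi$.

By \eqref{AH} and Lemma \ref{split}(1), multiplication maps $\St\otimes\nabla(\nu)\otimes\nabla(\mu')^{[r]}$ onto $\nabla_Y(\mu)$. The weight $\eta$ has multiplicity 1 in $\nabla(\nu)$. Hence by \eqref{free} the summand in question is the image of the $B$-map
\[\psi:(\eta+(q-1)\rho)\otimes\nabla(\mu')^{[r]}\to\nabla_Y(\mu)_{U_r}\]
which sends $f^q$ to the class of $\sigma v_\eta f^q$. We show that $\psi(f^q)=0$ if and only if $f$ vanishes on $Y[\eta]$.

Suppose $\psi(f^q)=0$, and let $C_y\subset Y$ with $y\nu=\eta$. On $C_y$ we have
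\[\sigma v_\eta f^q=(f/v_{y\mu'})^q\cdot\sigma v_\eta v_{y\mu'}^q.\]
By Lemma \ref{cell}, the class of the second factor freely generates the coinvariants on $C_y$. Thus $f$ vanishes on $C_y$. It follows that $f$ vanishes on $Y[\eta]$.

Conversely, suppose $f$ vanishes on $Y[\eta]$. On each cell of $Y\cap Z_\eta$, either $f$ or $v_\eta$ is zero. So by Lemma \ref{split}(2)
\[\sigma v_\eta f^q\in J_Y(\mu)+J_{Z_\eta}(\mu).\]
By Lemma \ref{split}(3) and \eqref{AH}, $J_{Z_\eta}(\mu)$ is a quotient of $\St\otimes J_{Z_\eta}(\nu)\otimes\nabla(\mu')^{[r]}$. Now $\eta$ is not a weight of $J_{Z_\eta}(\nu)$. By \eqref{free}, the image of $J_{Z_\eta}(\mu)$ in $\nabla_Y(\mu)_{U_r}$ therefore lies in the sum of the other summands. Hence $\psi(f^q)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
For a simple root $\alpha$ we have $\langle\la+\rho,\alpha^\vee\rangle\ge q^m-\sum_{k<m}q^k(q-1)=1$, so $\la$ is dominant. Apply Proposition \ref{step} $m$ times, starting with $Y=\cB$. We obtain, for each sequence $(\eta_k)$, a direct summand of $\nabla(\mu)_U$ isomorphic to
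\[\Big(\sum_kq^k\eta_k+(q^m-1)\rho\Big)\otimes\big(\nabla_Y(\mu')_U\big)^{[rm]},\qquad Y=\cB[\eta_0][\eta_1]\cdots[\eta_{m-1}].\]
At each step, the class of the weight modulo $q\ZZ\Phi$ singles out $\eta_k$. Hence $\la$ determines $(\eta_k)$, and the $\la$-weight space of $\nabla(\mu)_U$ is the $\mu'$-weight space of $\nabla_Y(\mu')_U$.

By definition, $Y$ is the union of the $Y_{w_{m-1}}$ over all chains as in (1). If there is no such chain, then $\nabla_Y(\mu')=0$. Otherwise $Y$ contains the $B$-fixed point, and we have surjections $\nabla(\mu')_U\to\nabla_Y(\mu')_U\to\mu'$. Since $\mu'$ has multiplicity 1 in $\nabla(\mu')$, this proves (1). If $q=p$, the above summands exhaust $\nabla(\mu)_U$. If $\Delta(\mu')$ is irreducible, then $\nabla(\mu')_U$ is one dimensional by \eqref{theta}. This proves (2).
\end{proof}

The next lemma says that a homomorphism of type $w$ is supported on $Y_w$.

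\begin{lemma}\label{support}
Let $w\in W$ and suppose $\mu+\rho$ is $6h$-generic. Restriction to $Y_w$ induces an isomorphism between the parts of type $w$ of $\cL(\mu)_{U_1}$ and $(\cL(\mu)|_{Y_w})_{U_1}$. If $\mu$ is dominant, the same holds for $\nabla(\mu)_{U_1}$ and $\nabla_{Y_w}(\mu)_{U_1}$. In particular,
\begin{enumerate}
\item the part of type $w$ of $\cL(\mu)\langle w\rangle_{U_1}$ is one dimensional, and
\item $\Theta_1(\mu)=e^{\mu+\rho}$ if $\mu$ is dominant.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D=J_{Y_w}(\rho)$. Since $Y_w=Z_{w\rho}$, Lemma \ref{split}(3) shows that $D$ generates the ideal sheaf of $Y_w$ twisted by $\cL(\rho)$. So the kernel of $\cL(\mu)\to\cL(\mu)|_{Y_w}$ is a quotient of $D\otimes\cL(\mu-\rho)$. If $\mu$ is dominant, then $\mu-\rho$ is strictly dominant by genericity, and $J_{Y_w}(\mu)$ is a quotient of $D\otimes\nabla(\mu-\rho)$.

Filter $D$ by one dimensional $B$-modules. By Subsection \ref{sec:frob}, a weight $\la$ in the $U_1$-coinvariants of either tensor product satisfies
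\[\la+\rho\equiv u(\mu+\rho)+\epsilon-u\rho\]
for some $u\in W$ and some weight $\epsilon$ of $D$. Here $|\epsilon-u\rho|\le2h$. If $\la$ had type $w$, then \eqref{gen} would give $u=w$ and $\epsilon=w\rho$. But $w\rho$ is not a weight of $D$. The isomorphisms now follow from right exactness.

Since $C_w$ is open in $Y_w$, (1) follows from Lemma \ref{cell} with $q=p$. Since $Y_1$ is a point, (2) follows from \eqref{theta}.
\end{proof}

\section{Proof of the main theorem}

We will present $\nabla(\mu)_{U_r}$ by generators and relations whose weights, after untwisting, are small. First we study the coinvariants of an arbitrary module with such a presentation. Throughout this section $\nu$ is a fixed generic weight and $b=4h^2$.

\subsection{Modules with a small presentation}
Let $\gamma\in X^+$ and let $\phi:E'\to E\otimes\nabla(\gamma)$ be a map of finite dimensional $B$-modules. Assume that $\gamma$ and all weights of $E$ and $E'$ have norm at most $b$. If $\mu\in X^+$ and $\mu+\rho\equiv\nu$, then genericity gives
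\begin{equation}\label{deep}
\langle\mu,\alpha^\vee\rangle\ge2b\quad\text{for all simple roots }\alpha.
\end{equation}
Using $\phi$ followed by multiplication, define
\begin{align*}
\cF&=\coker\big(E'\otimes\cL(-\gamma)\to E\otimes\cO\big),\\
Q(\mu)&=\coker\big(E'\otimes\nabla(\mu-\gamma)\to E\otimes\nabla(\mu)\big).
\end{align*}
For $y\in W$ and $|\eta|\le b$, let $a(y,\eta)$ be the total multiplicity of the weights congruent to $\eta+y\nu-\rho$ in $(\cF\otimes\cL(\nu-\rho))\langle y\rangle_{U_1}$. Put
\[A_y=\sum_{|\eta|\le b}a(y,\eta)\,e^\eta.\]
This depends on $\nu$ only modulo $pX$, and on $\cF$ only near $C_y$. The proof of the following result is a variant of the translation principle.

\begin{proposition}\label{key}
We have $A_y\le\ch E$. For every $\mu\in X^+$ with $\mu+\rho\equiv\nu$,
\[e^\rho\ch Q(\mu)_U=\sum_{y\in W}A_y\,\Theta_y(\mu).\]
\end{proposition}

\begin{proof}
Fix $\mu$, $y$ and $\eta$ with $|\eta|\le b$. We treat two cases together:
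\[\text{(a)}\ \ H=B,\ Z(\kappa)=\nabla(\kappa);\qquad\qquad\text{(b)}\ \ H=B_1T,\ Z(\kappa)=\cL(\kappa)\langle y\rangle.\]
Let $Q$ be the cokernel of $E'\otimes Z(\mu-\gamma)\to E\otimes Z(\mu)$. It is $Q(\mu)$ in case (a) and $(\cF\otimes\cL(\mu))\langle y\rangle$ in case (b).

The kernel of the surjection $\nabla(\gamma)\otimes\cL(\mu-\gamma)\to\cL(\mu)$ has a $G$-equivariant filtration by bundles $\cL(\mu-\gamma+\epsilon)$, where $\epsilon\ne\gamma$ is a weight of $\nabla(\gamma)$. The weights $\mu-\gamma+\epsilon$ are dominant by \eqref{deep} and lie outside $[\mu]$ by \eqref{gen}. We use Kempf's theorem in case (a) and local freeness over $\cO^{[1]}$ in case (b). In both cases we find that multiplication induces an isomorphism
\begin{equation}\label{transl}
\pr_\mu(\nabla(\gamma)\otimes Z(\mu-\gamma))\cong Z(\mu).
\end{equation}

Let $\la\in X$ have type $y$ relative to $\mu$ and put $\chi=\la+\eta$. Consider the $G_1B$-modules
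\[V=\pr_{\mu-\gamma}\big(\nabla(\gamma)^*\otimes\pr_\mu I(E^*\otimes\chi)\big),\qquad V'=\pr_{\mu-\gamma}I(E'^*\otimes\chi).\]
By the tensor identity, the transpose of $\phi$ induces a $G_1B$-map $\theta:V\to V'$. From \eqref{recip} and \eqref{transl} we have
\begin{align*}
\Hom_H(E\otimes Z(\mu),\chi)&\cong\Hom_{G_1H}\big(Z(\mu),\pr_\mu I(E^*\otimes\chi)\big)\\
&\cong\Hom_{G_1H}\big(\nabla(\gamma)\otimes Z(\mu-\gamma),\pr_\mu I(E^*\otimes\chi)\big)\\
&\cong\Hom_{G_1H}(Z(\mu-\gamma),V),\\
\Hom_H(E'\otimes Z(\mu-\gamma),\chi)&\cong\Hom_{G_1H}(Z(\mu-\gamma),V').
\end{align*}
Under these identifications, the map given by the presentation of $Q$ is composition with $\theta$. Hence
\begin{equation}\label{ker}
\Hom_H(Q,\chi)\cong\Hom_{G_1H}(Z(\mu-\gamma),\ker\theta).
\end{equation}

We determine $V$ and $V'$ by applying \eqref{gen} three times, to differences of norm at most $3b$. Put $\tau=\la-y\gamma$.
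\begin{itemize}
\item The module $I(E^*\otimes\chi)$ is filtered by the $I(\chi-\epsilon)$, where $\epsilon$ runs over the weights of $E$. We have $\chi-\epsilon\in[\mu]$ if and only if $\epsilon=\eta$.
\item The module $\nabla(\gamma)^*\otimes I(\la)$ is filtered by the $I(\la-\epsilon)$, where $\epsilon$ runs over the weights of $\nabla(\gamma)$. The condition $\la-\epsilon\in[\mu-\gamma]$ reads $y\nu-\epsilon\equiv u\nu-u\gamma$ for some $u\in W$. It holds if and only if $\epsilon=y\gamma$, which has multiplicity 1.
\item For a weight $\epsilon$ of $E'$, we have in the same way that $\chi-\epsilon\in[\mu-\gamma]$ if and only if $\chi-\epsilon=\tau$.
\end{itemize}
So $V$ and $V'$ are filtered by copies of $I(\tau)$, and $V$ has $\dim E_\eta$ of them.

For any module $M$ filtered by copies of $I(\tau)$, the projection onto the highest weight space $M_\tau$ is a $B$-map. It gives a natural map $M\to I(M_\tau)$, which is an isomorphism by induction on the length of the filtration. Thus $\theta$ is obtained by applying $I$ to a linear map $V_\tau\to V'_\tau$, and
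\[\ker\theta\cong I(\tau)^{\oplus a}\quad\text{for some }a\le\dim E_\eta.\]
The map $\theta$ is the same in cases (a) and (b), and it involves $\mu$ only modulo $pX$. Replacing $\la$ by $\la+p\kappa$ tensors it with the character $p\kappa$ of $G_1B$. Hence $a$ is independent of these choices.

By \eqref{ker} and \eqref{recip}, $\dim\Hom_H(Q,\chi)=a\cdot\dim\Hom_H(Z(\mu-\gamma),\tau)$. The special case $E=K$, $E'=0$, $\eta=0$ shows that the last space has the same dimension as $\Hom_H(Z(\mu),\la)$. Therefore
\begin{equation}\label{product}
\dim\Hom_H(Q,\la+\eta)=a\cdot\dim\Hom_H(Z(\mu),\la)
\end{equation}
for every $\la$ of type $y$.

In case (b), sum \eqref{product} over all $\la$ of type $y$. By Lemma \ref{support}(1) we obtain $a=a(y,\eta)$. In case (a), a filtration of $E$ shows that every weight of $Q(\mu)_U$ has the form $\la+\eta$, where $\la\in[\mu]$ and $\eta$ is a weight of $E$. This expression is unique by \eqref{gen}. So \eqref{product} gives the stated formula.
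\end{proof}

\begin{lemma}\label{local}
Let $y\in W$.
\begin{enumerate}
\item If $\cF|_{C_y}$ has a $B$-equivariant quotient $\eta\otimes\cO_{C_y}$, then $A_y\ge e^\eta$.
\item We have $A_y\ne0$ if and only if $C_y$ lies in the support of $\cF$.
\item Suppose that on a $B$-stable open neighbourhood of $C_y$ the sheaf $\cF$ is an equivariant quotient of $\chi\otimes\cL(\kappa)$, where $|\chi|,|\kappa|\le b$. Then $A_y\le e^{\chi+y\kappa}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M=(\cF\otimes\cL(\nu-\rho))\langle y\rangle_{U_1}$.

(1) The fibre of $\cF$ at $yB$ is a quotient of $E$, so $|\eta|\le b$. The module $M$ maps onto $\eta\otimes(\cL(\nu-\rho)|_{C_y})\langle y\rangle_{U_1}$. By Lemma \ref{cell}, this is one dimensional and its weight is congruent to $\eta+y\nu-\rho$.

(2) If $C_y$ is not in the support, then $M=0$. Otherwise the fibre of $\cF$ at $yB$ is a nonzero module for the stabilizer of $yB$ in $B$. This group is connected and solvable and contains $T$. A one dimensional quotient of the fibre gives a quotient as in (1).

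(3) Here $M$ is a quotient of $\chi\otimes\cL(\nu+\kappa-\rho)\langle y\rangle_{U_1}$. Each weight of this module is congruent to $\chi+u(\nu+\kappa)-\rho$ for some $u\in W$. If it is also congruent to $\eta+y\nu-\rho$, where $|\eta|\le b$, then $u=y$ and $\eta=\chi+y\kappa$ by \eqref{gen}. The weight $\nu+\kappa$ is $16h^2$-generic, so the multiplicity is at most 1 by Lemma \ref{support}(1).
\end{proof}

\subsection{The factorization}
We now take $q$, $\xi$, $\mu'$ and $\mu$ as in Theorem \ref{main}. Put
\[\cG=\cL(\xi+(q-1)\rho),\qquad P=\St\otimes\nabla(\xi),\qquad\gamma=2h\rho.\]

\begin{lemma}\label{present}
There is a $G$-submodule $P'\subset P\otimes\nabla(\gamma)^{[r]}$, independent of $\mu'$ and with weights of norm at most $3qh^2$, such that multiplication gives exact sequences
\begin{gather*}
P'\otimes\cL(-\gamma)^{[r]}\to P\otimes\cO^{[r]}\to\cG\to0,\\
P'\otimes\nabla(\mu'-\gamma)^{[r]}\to P\otimes\nabla(\mu')^{[r]}\to\nabla(\mu)\to0.
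\end{gather*}
\end{lemma}

\begin{proof}
The $G$-equivariant vector bundles on $G/G_rB$ correspond to $G_rB$-modules. The simple ones are $L(\tau)\otimes q\kappa$, where $L(\tau)$ is the simple $G$-module of highest weight $\tau\in X_r$ and $\kappa\in X$ (\cite{Jan}, II.9.6). They give the bundles $L(\tau)\otimes\cL(\kappa)^{[r]}$. Note that $q\kappa$ is the average of the weights of $L(\tau)\otimes q\kappa$. So if a $G_rB$-module has weights of norm at most $qc$, then its composition factors satisfy $|\kappa|\le c$.

The map $P\otimes\cO^{[r]}\to\cG$ is onto, by \eqref{AH} and because $\cL(\xi)$ is generated by its sections. Let $\cN$ be the kernel. The weights of $P$ have norm at most $2qh$. Hence $\cN\otimes\cL(\gamma)^{[r]}$ is filtered by bundles $L(\tau)\otimes\cL(\kappa+\gamma)^{[r]}$ with $|\kappa|\le2h$. Here $\kappa+\gamma$ is dominant and has norm at most $2h^2$. By Kempf's theorem, $\cN\otimes\cL(\gamma)^{[r]}$ is generated by its space $P'$ of global sections, and $P'$ is filtered by the modules $L(\tau)\otimes\nabla(\kappa+\gamma)^{[r]}$. Their weights have norm at most $q(h+2h^2)\le3qh^2$. This gives the first sequence.

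The kernel $\cN'$ of $P'\otimes\cL(-\gamma)^{[r]}\to\cN$ is filtered by bundles $L(\tau)\otimes\cL(\kappa-\gamma)^{[r]}$ with $|\kappa|\le3h^2$. By \eqref{deep}, applied to $\mu'$, and Kempf's theorem, both $\cN\otimes\cL(\mu')^{[r]}$ and $\cN'\otimes\cL(\mu')^{[r]}$ have zero first cohomology. So we may tensor the first sequence with $\cL(\mu')^{[r]}$ and take sections to obtain the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose representatives $\zeta$ of $X/qX$ with $|\zeta|\le qh$. If $\xi$ is generic, the weights $w\xi$ are pairwise incongruent, and we include them among the representatives. By Subsection \ref{sec:coinv} we may write
\[P_{U_r}=\bigoplus_\zeta(\zeta+(q-1)\rho)\otimes E_\zeta^{[r]},\qquad P'_{U_r}=\bigoplus_\zeta(\zeta+(q-1)\rho)\otimes(E'_\zeta)^{[r]}.\]
The weights of $E_\zeta$ and $E'_\zeta$ have norm at most $3h^2+2h\le b$, and $|\gamma|\le b$. The inclusion of Lemma \ref{present} induces maps $\phi_\zeta:E'_\zeta\to E_\zeta\otimes\nabla(\gamma)$. Let $\cF_\zeta$, $Q_\zeta(\mu')$ and $A_{\zeta,y}$ be the objects attached to $\phi_\zeta$ in the previous subsection. Taking $U_r$-coinvariants in Lemma \ref{present}, we obtain
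\begin{align}
\cG_{U_r}&=\bigoplus_\zeta(\zeta+(q-1)\rho)\otimes\cF_\zeta^{[r]},\label{sheafsum}\\
\nabla(\mu)_{U_r}&=\bigoplus_\zeta(\zeta+(q-1)\rho)\otimes Q_\zeta(\mu')^{[r]}.\label{modsum}
\end{align}
Define
\[M_y=\sum_\zeta e^\zeta A_{\zeta,y}^{(q)}.\]
By Proposition \ref{key} and \eqref{free}, $M_y\le\sum_\zeta e^\zeta(\ch E_\zeta)^{(q)}=\ch\Delta(\xi)$. For the lower bound, write $y\xi=\zeta+q\eta$, where $\zeta$ is one of the representatives. By Lemma \ref{cell} and \eqref{sheafsum}, $\cF_\zeta|_{C_y}$ has the quotient $\eta\otimes\cO_{C_y}$. Hence $M_y\ge e^{y\xi}$ by Lemma \ref{local}(1).

\medskip
\textbf{Part (1).} From \eqref{theta}, \eqref{modsum} and Proposition \ref{key} we have
\[\Theta(\mu)=\sum_\zeta e^\zeta\big(e^\rho\ch Q_\zeta(\mu')_U\big)^{(q)}=\sum_yM_y\,\Theta_y(\mu')^{(q)}.\]
If $\la+\rho$ has two expressions as in the statement, the two weights $\la'$ lie in $[\mu']$ and their difference has norm at most $2h$. They are equal by \eqref{gen}.

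\medskip
\textbf{Part (2).} Suppose $\xi$ is generic. Since $\cG_{U_r}$ is a quotient of $\cG_{U_1}$, linkage shows that $\cF_\zeta=0$ unless $\zeta\equiv w\xi$ for some $w$. Thus $M_y=\sum_wM_{w,y}$.

Fix $w$. The terms of \eqref{sheafsum} with $\zeta\equiv w\xi$ form the part of type $w$ of $\cG_{U_r}$. By Lemma \ref{support}, this is also the part of type $w$ of $(\cG|_{Y_w})_{U_r}$. Hence these $\cF_\zeta$ are $\cO_{Y_w}$-modules. By Lemma \ref{cell}, we have $\cF_{w\xi}|_{C_w}\cong\cO_{C_w}$, and the others vanish on $C_w$. So the union of their supports is $Y_w$, and Lemma \ref{local}(2) shows that $M_{w,y}\ne0$ if and only if $y\le w$. On the complement of $Y_w\setminus C_w$, the sheaf $\cF_{w\xi}$ is a quotient of $\cO$. Hence $M_{w,w}=e^{w\xi}$ by Lemma \ref{local}(2) and (3).

\medskip
\textbf{Part (3).} Now $q=p$, so $\cF=\cF_{w\xi}$ is the only sheaf that contributes to $M_{w,y}$. Note that $p>2$, since generic weights exist. Put $\alpha=y\beta\in\Phi^+$ and write $\langle\xi,\beta^\vee\rangle=d+pi$, where $0\le i<h$. Then
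\begin{equation}\label{wxi}
w\xi+pi\alpha=y\xi-d\alpha.
\end{equation}
We determine $\cF$ on the open subset $\Omega=C_w\cup C_y$ of $Y_w$.

Let $U^+$ be the unipotent group opposite to $U$, let $U_\alpha$ be the root subgroup and let $U^y=U\cap yU^+y^{-1}$. The map $(u,u')\mapsto uu'yB$ embeds $U^y\times U_\alpha$ as a closed subvariety of the chart $yU^+B/B$. The image lies in $\Omega$, because $u'yB\in C_w$ for $u'\ne1$, and it has dimension $\ell(w)$. So it is the intersection of $Y_w$ with the chart. In particular $\Omega$ is smooth, and $C_y$ is defined in the chart by the coordinate $z$ of $U_\alpha$, which has weight $-\alpha$.

On the chart, $\cG$ is trivialized by a $U^y$-invariant section of weight $y(\xi+(p-1)\rho)$. So, as a module for $U^y_1T$,
\[(\cG|_{Y_w})\langle y\rangle\cong y(\xi+(p-1)\rho)\otimes K[U^y_1]\otimes K[z]/(z^p).\]
The $U^y_1$-coinvariants of the regular module $K[U_1^y]$ are one dimensional, of weight $(p-1)(\rho-y\rho)$. Hence the $U^y_1$-coinvariants of the displayed module have the weights $y\xi-j\alpha+(p-1)\rho$, $0\le j<p$, each with multiplicity 1. Only $j=d$ gives type $w$. The fibre of $\cF$ at $yB$ is nonzero by Part (2). By \eqref{wxi}, it is therefore one dimensional of weight $i\alpha$.

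All fibres of $\cF$ on the variety $\Omega$ are now one dimensional, so $\cF|_\Omega$ is a line bundle. It has a nowhere vanishing $B$-invariant section on $C_w$. Comparing weights at $yB$ shows that this section vanishes to order $i$ along $C_y$. Thus $\cF|_\Omega\cong\cO_\Omega(iC_y)$ equivariantly.

Since $\beta$ is conjugate to a simple root, a suitable conjugate $\kappa$ of $i$ times a fundamental weight satisfies $\langle\kappa,\beta^\vee\rangle=i$ and $|\kappa|\le h^2$. The fibres of $(-w\kappa)\otimes\cL(\kappa)$ at $wB$ and $yB$ have weights $0$ and $y\kappa-w\kappa=i\alpha$. By the same argument, its restriction to $\Omega$ is $\cO_\Omega(iC_y)$. So on the complement of $Y_w\setminus\Omega$, the sheaf $\cF$ is a quotient of $(-w\kappa)\otimes\cL(\kappa)$. Lemma \ref{local} gives $A_{w\xi,y}=e^{i\alpha}$. By \eqref{wxi}, $M_{w,y}=e^{y(\xi-d\beta)}$. The proof is complete.
\end{proof}

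\begin{proof}[Proof of Corollary \ref{chains}]
A generic element of $X_1$ is strictly dominant. So we may define dominant weights $\mu^{k}$ by $\mu^{k}+\rho=\sum_{j\ge k}p^{j-k}\nu_j$. Theorem \ref{main}(1) and (2), with $q=p$, give
\[\Theta_w(\mu^{k})=\sum_{y\le w}M_{w,y}(\nu_k,\nu_{k+1})\,\Theta_y(\mu^{k+1})^{(p)}.\]
The formula and the uniqueness follow by induction. The remaining assertions follow from Theorem \ref{main}(2) and (3) and Lemma \ref{support}(2).
\end{proof}

\section{The number of homomorphisms into a Weyl module}

For $\mu\in X^+$, let
\[n(\mu)=\sum_{\la\in X^+}\dim\Hom_G(\Delta(\la),\Delta(\mu))=\dim\nabla(\mu)_U.\]
This is the number of linearly independent maximal vectors in $\Delta(\mu)$. A maximal chain in $W$ has $N$ steps, so the previous results suggest that $n(\mu)$ grows like the $N$-th power of the number of digits. We show that it never grows faster, whatever the digits are.

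\begin{theorem}\label{count}
Let $G$ and $p$ be arbitrary but fixed.
\begin{enumerate}
\item There is a constant $C$ such that $n(\mu)\le C\,(\log(2+|\mu|))^N$ for all $\mu\in X^+$.
\item The exponent $N$ cannot be lowered. If $q\ge h$ and $\mu=(q+q^2+\cdots+q^m)\rho$, then $n(\mu)\ge\binom{m+N}{N}$.
\item Let $c_W$ be the number of maximal chains in the Bruhat order. For $\mu$ as in Corollary \ref{chains},
\[n(\mu)=\frac{c_W}{N!}\,m^N+O(m^{N-1}),\]
and the weights other than those in \eqref{explicit} contribute $O(m^{N-1})$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Lemma \ref{split}(1), the $X^+$-graded algebra $R=\bigoplus_{\mu}\nabla(\mu)$ is generated by its components of fundamental weight. For a set $S$ of fundamental weights, let $P_S\supset B$ be the parabolic subgroup with character group $\ZZ S$. For a Schubert variety $Y\subset G/P_S$, put $R_Y=\bigoplus_{\mu\in\NN S}\nabla_Y(\mu)$. By the multiprojective Nullstellensatz, these finitely many algebras are exactly the quotients of $R$ by $B$-stable graded prime ideals. Let $n_Y(\mu)=\dim\nabla_Y(\mu)_U$ for $\mu\in\NN S$, and let $n_Y(\mu)=0$ for all other weights.

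Fix $Y\subset G/P_S$ and $\xi\in X_1\cap\NN S$. Then
\[M=\bigoplus_{\mu'\in\NN S}\nabla_Y(\xi+p\mu')_{U_1}\]
is a finitely generated, graded, $B$-equivariant module over the domain $R_Y^{[1]}$. The open cell of $Y$ is the isomorphic image of a cell $C_w$. Inverting $v_{w\omega}^p$ for all $\omega\in S$ replaces $Y$ by this cell. So $M$ has rank one by Lemma \ref{cell}.

The associated primes of a nonzero module of this kind are graded and $B$-stable, since $B$ is connected. The submodule killed by a maximal associated prime contains a homogeneous $B$-eigenvector, whose annihilator is then that prime. Repeating this on the quotients, we obtain a finite filtration of $M$. Its factors have the form $\chi_i\otimes R_{Z_i}^{[1]}$, with a generator in some degree $\gamma_i\in\NN S$. By right exactness,
\begin{equation}\label{rec}
n_Y(\xi+p\mu')\le\sum_in_{Z_i}(\mu'-\gamma_i)\qquad(\mu'\in\NN S).
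\end{equation}
As $M$ has rank one, exactly one $Z_i$ is equal to $Y$. Each of the others either is a proper subvariety of $Y$, or lies in the image of $Y$ in $G/P_{S'}$ for some $S'\subsetneq S$. There are only finitely many pairs $(Y,\xi)$. Let $c\ge1$ be an integer that bounds the lengths of these filtrations and the coordinates of all the $\gamma_i$.

Write $\mu=\sum_\omega\mu_\omega\omega$ and put $t(\mu)=\sum_\omega\min\{\mu_\omega,p(c+1)\}$. We claim that
\begin{equation}\label{claim}
n_Y(\mu)\le c^{d+t}(k+1)^d\quad\text{if }\dim Y\le d,\ t(\mu)\le t\text{ and all }\mu_\omega<p^k.
\end{equation}
We use induction on $k$. If $\mu=0$ or $d=0$, then $n_Y(\mu)\le1$. This includes the case $k=0$. Otherwise, replacing $Y$ by its image in a smaller flag variety, we may assume $S=\{\omega:\mu_\omega>0\}$. Write $\mu=\xi+p\mu'$ and apply \eqref{rec}. Each coordinate of $\mu'-\gamma_i$ is at most $\mu_\omega/p$.

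Suppose $\mu_\omega<p(c+1)$ for some $\omega\in S$. Then $t(\mu'-\gamma_i)\le t-1$ in every nonzero term. Hence $n_Y(\mu)\le c\cdot c^{d+t-1}k^d$.

Suppose instead that $\mu_\omega\ge p(c+1)$ for all $\omega\in S$. Then every $\omega\in S$ has positive coefficient in $\mu'-\gamma_i$, so the terms with $S'\ne S$ vanish. Hence
\[n_Y(\mu)\le c^{d+t}k^d+c\cdot c^{d-1+t}k^{d-1}\le c^{d+t}(k+1)^d.\]
This proves \eqref{claim}. Since $t(\mu)$ is bounded, (1) follows by taking $Y=\cB$ and $d=N$.

(2) Apply Theorem \ref{small}(1) with $\nu_k=\rho$ and $\mu'=0$. One maximal chain of $W$ already provides $\binom{m+N}{N}$ sequences $w_0\ge\cdots\ge w_{m-1}$.

(3) Consider the chains $w_0\ge\cdots\ge w_m$ in Corollary \ref{chains}. Those that take $N+1$ distinct values run through a maximal chain of $W$. There are $c_W\binom mN$ of them, and each contributes one weight \eqref{explicit} with multiplicity 1. The number of the other chains is $O(m^{N-1})$. For each of them, all but at most $N+1$ factors have the form $M_{w,w}$, and the sum of the coefficients of any factor is at most $\max_{\xi\in X_1}\dim\Delta(\xi)$. So each contributes a bounded amount.
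\end{proof}

\begin{remark}
Suppose $s\ge1$ of the digits of $\mu+\rho$ are generic, in arbitrary positions. Applying Theorem \ref{main}(1) and (2) at each of these positions gives $n(\mu)\ge\binom{s-1+N}{N}$. Hence, as soon as generic weights exist, $n(\mu)$ has order exactly $(\log|\mu|)^N$ on a set of dominant weights of density one.
\end{remark}

\begin{example}
Let $p$ be any prime and consider $GL_n(K)$, with $\rho=(n-1,\dots,1,0)$. For $1\le j<n$ take the partition
\[\mu=(p^m-1)\rho+(1+p+\cdots+p^{m-1})(1^j).\]
By Theorem \ref{small}, the nonzero spaces $\Hom(\Delta(\la),\Delta(\mu))$ are one dimensional, and they correspond to the semistandard tableaux of shape $(m^j)$ with entries at most $n$. If $\eta_0,\eta_1,\dots,\eta_{m-1}$ are the weights of the columns, read from right to left, then $\la=(p^m-1)\rho+\sum_kp^k\eta_k$.

For instance, let $p=2$ and $m=2$. For $n=3$ and $j=1$, the Weyl modules with a nonzero map to $\Delta(9,3)$ are those of the partitions
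\[(9,3),\quad(8,4),\quad(8,3,1),\quad(6,6),\quad(6,5,1),\quad(6,3,3).\]
For $n=4$ and $j=2$, exactly 20 Weyl modules have a nonzero map to $\Delta(12,9,3)$.
\end{example}

\begin{thebibliography}{99}

\bibitem{An} H. H. Andersen, On the structure of Weyl modules, Math. Z. 170 (1980), 1--14.

\bibitem{BK} M. Brion and S. Kumar, \emph{Frobenius Splitting Methods in Geometry and Representation Theory}, Progress in Mathematics 231, Birkh\"auser, 2005.

\bibitem{CL} R. W. Carter and G. Lusztig, On the modular representations of the general linear and symmetric groups, Math. Z. 136 (1974), 193--242.

\bibitem{CP} R. W. Carter and M. T. J. Payne, On homomorphisms between Weyl modules and Specht modules, Math. Proc. Cambridge Philos. Soc. 87 (1980), 419--425.

\bibitem{CE} A. Cox and K. Erdmann, On $\mathrm{Ext}^2$ between Weyl modules for quantum $GL_n$, Math. Proc. Cambridge Philos. Soc. 128 (2000), 441--463.

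\bibitem{CoP} A. Cox and A. Parker, Homomorphisms between Weyl modules for $SL_3(k)$, Trans. Amer. Math. Soc. 358 (2006), 4159--4207.

\bibitem{Do} C. J. Dodge, Large dimension homomorphism spaces between Specht modules for symmetric groups, J. Pure Appl. Algebra 215 (2011), 2949--2956.

\bibitem{EMS} C. Evangelou, M. Maliakas and D.-D. Stergiopoulou, On stability and nonvanishing of homomorphism spaces between Weyl modules, Algebr. Comb. 7 (2024), 1761--1792.

\bibitem{Fr} J. Franklin, Homomorphisms between Verma modules in characteristic $p$, J. Algebra 112 (1988), 58--85.

\bibitem{Jan} J. C. Jantzen, \emph{Representations of Algebraic Groups}, 2nd edition, Mathematical Surveys and Monographs 107, Amer. Math. Soc., 2003.

\bibitem{Ko} M. Koppinen, Homomorphisms between neighbouring Weyl modules, J. Algebra 103 (1986), 302--319.

\bibitem{LS} V. Lakshmibai and C. S. Seshadri, Geometry of $G/P$--V, J. Algebra 100 (1986), 462--557.

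\bibitem{Ly} S. Lyle, Large dimensional homomorphism spaces between Weyl modules and Specht modules, J. Pure Appl. Algebra 217 (2013), 87--96.

\bibitem{MS} M. Maliakas and D.-D. Stergiopoulou, On homomorphisms into Weyl modules corresponding to partitions with two parts, Glasg. Math. J. 65 (2023); arXiv:2107.11842.

\bibitem{MS2} M. Maliakas and D.-D. Stergiopoulou, Homomorphisms between Weyl modules for $\mathrm{GL}_3$ in characteristic 2, arXiv:2611.19514.

\end{thebibliography}

\end{document}
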